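\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{amsmath}

\title[A short proof of the local Marchenko-Pastur law]{A short proof of the local Marchenko-Pastur law for $\beta$-Laguerre ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}

\begin{document}

\begin{abstract}
This note gives a short proof of the theorem of Sosoe and Wong that the eigenvalues of the $\beta$-Laguerre ensemble of size $m$ follow the Marchenko-Pastur (MP) law on intervals of length $m^{-1+\epsilon}$. We integrate by parts once and take the imaginary part of the resulting identity. This bounds the distance between the empirical and the limiting Stieltjes transforms at every point of the upper half-plane, with no induction on scales and no stability analysis of the MP equation. The proof treats the bulk and the edges in the same way.
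\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be an $m\times n$ matrix of independent standard complex Gaussian variables, and suppose that $m/n\to d\in(0,1]$. By a theorem of V.A. Marchenko and L.A. Pastur \cite{mp}, the empirical eigenvalue distribution of the Wishart matrix $XX^*/n$ has a limit, whose density is
\[\rho_{MP}(x)=\frac{\sqrt{(\lambda_+-x)(x-\lambda_-)}}{2\pi d x}\,\mathbf{1}_{[\lambda_-,\lambda_+]}(x),\qquad \lambda_\pm=(1\pm\sqrt d)^2.\]

The \emph{$\beta$-Laguerre ensemble} extends the joint law of these eigenvalues to every $\beta>0$. Given $m\ge1$ and $0<d\le 1$, it is the probability density on $(0,\infty)^m$
\begin{equation}\label{eq: density}
f(\lambda)=\frac1Z\prod_{j<l}|\lambda_j-\lambda_l|^\beta\prod_{j=1}^m\lambda_j^{b-1}e^{-a\lambda_j},\qquad a=\frac{\beta m}{2d},\quad b=a-\frac{\beta}{2}(m-1)>0.
\end{equation}
The matrix $XX^*/n$ gives the case $\beta=2$, $d=m/n$. Tridiagonal models for all $\beta$ were found by I. Dumitriu and A. Edelman \cite{de}, and P. Sosoe and P. Wong \cite{sw} used them to prove the MP law on short intervals in the bulk.\footnote{We have built the scaling into \eqref{eq: density}: it is the eigenvalue density of the normalized matrix $M_{\beta,d}$ of \cite{sw}.} Our purpose is to give a simpler proof of their theorem. We obtain it in the following form, where $N_I$ is the number of $\lambda_j$ lying in $I$.

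\begin{theorem}\label{thm: main}
Let $\beta>0$ and $0<d\le1$. For all $\delta,\epsilon,k>0$ there is a constant $C=C(\beta,d,\delta,\epsilon,k)$ such that, for every $m\ge1$ and every bounded interval $I\subset\mathbb{R}$,
\[\mathbb{P}\left(\left|\frac1mN_I-\int_I\rho_{MP}(x)\,\mathrm{d}x\right|\ge\delta m^{-1+\epsilon}\right)\le Cm^{-k}.\]
\end{theorem}

Theorem 1 of \cite{sw} is the case $I=[E-m^{-1+\epsilon},E+m^{-1+\epsilon}]$ with $\lambda_-+\kappa<E<\lambda_+-\kappa$. Our argument makes no use of the length or the position of $I$.

The proof compares the Stieltjes transforms
\[s(z)=\frac1m\sum_{j=1}^m\frac1{\lambda_j-z},\qquad s_{MP}(z)=\int\frac{\rho_{MP}(x)}{x-z}\,\mathrm{d}x,\qquad \Im z>0.\]
The only fact from random matrix theory that we take for granted is the classical equation
\begin{equation}\label{eq: quadratic}
P(s_{MP}(z))=0,\qquad\text{where}\quad P(w)=dzw^2+(z+d-1)w+1;
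\end{equation}
see \cite[Lemma 3.11]{bs}. In Section \ref{sec: parts}, an integration by parts gives a formula for $\mathbb{E}[P(s)G]$, where $G$ is a test function. In Section \ref{sec: moments} we factor $P(s)=(s-s_{MP})D$ and choose $G$ so that $(s-s_{MP})G\ge0$. The point is that $\Im D$ is positive, and contains the very same random sum that bounds the error terms in the formula. On taking imaginary parts, the errors are therefore absorbed, however large that sum may be. In Section \ref{sec: counting} we deduce Theorem \ref{thm: main} by integrating along a vertical half-line. Section \ref{sec: variants} records three variants of the estimate, which are not needed for the theorem.

Let us compare this with earlier work. The proof in \cite{sw} combines the tridiagonal model, the law of its eigenvectors, a Schur complement formula, interlacing and a concentration inequality in an induction on scales. None of these is used here. The identity of Section \ref{sec: parts} is a standard \emph{loop equation}; see K. Johansson \cite{johansson} and, for the Laguerre case, \cite{frw}. The closest argument to ours is that of P. Bourgade, K. Mody and M. Pain \cite{bmp}. Inspired by the recursive moment estimates of \cite{ls}, they showed that loop equations yield an optimal local law for $\beta$-ensembles on $\mathbb{R}$ with analytic potential, directly on every scale. We take this strategy from them; recent versions of it appear in \cite[Section 3.4]{bh} and \cite[Section 5]{bsz}. Their method first estimates moments of the analogue of $P(s)$. It then returns to $s$ through a stability estimate for the quadratic equation, which has to exclude the second root and depends on the position of $z$ relative to the spectrum. Our contribution is to replace both stages by the positivity argument just described. The price is a factor $|z|/(\Im z)^2$ in the moment bound, which is harmless because it does not grow with the order of the moment.

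The factorization of the quadratic, and lower bounds for its second factor through the imaginary part, are familiar for matrices with independent entries from the work of F. G\"otze and A. Tikhomirov \cite{gt1}, \cite{gt2}; see also \cite{gnt} for moment estimates of Stein type in that setting. The inversion inequality in Section \ref{sec: counting} is a form of a result of \AA. Pleijel \cite{pleijel}. It was applied to random matrices by L. Erd\H{o}s and D. Schr\"oder \cite{es}, at the suggestion of S. Sodin. We include its proof.

\section{Joint density and integration by parts}\label{sec: parts}
In this section and the next, $z$ is a fixed point with $\eta=\Im z>0$. We write $s=s(z)$, $s_{MP}=s_{MP}(z)$, $\partial_j=\partial/\partial\lambda_j$ and
\[r_j=\frac{1}{\lambda_j-z},\qquad\text{so that}\qquad |r_j|\le\frac1\eta,\quad \lambda_jr_j=1+zr_j,\quad \sum_jr_j=ms.\]

\begin{lemma}\label{lem: loop}
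Let $G:(0,\infty)^m\to\mathbb{C}$ be a bounded $C^1$ function with bounded gradient. Then
\begin{equation}\label{eq: loop}
am\,\mathbb{E}\big[P(s)G\big]=\mathbb{E}\Big[\Big(\frac\beta2-1\Big)G\sum_j\lambda_jr_j^2+\sum_j\lambda_jr_j\,\partial_jG\Big].
\end{equation}
\end{lemma}

\begin{proof}
As a function of $\lambda_j$, the product $\lambda_jr_jfG$ is continuous, is $C^1$ outside a finite set, and tends to zero at $0$ and at $\infty$. Its derivative is integrable on $(0,\infty)^m$. Indeed, each term given by the product rule has at most one factor singular in $\lambda_j$, either $\lambda_j^{b-1}$ or $|\lambda_j-\lambda_l|^{\beta-1}$; since $b,\beta>0$, it suffices to integrate in $\lambda_j$ first. Hence
\begin{equation}\label{eq: divergence}
\sum_j\int\partial_j(\lambda_jr_jfG)\,\mathrm{d}\lambda=0.
\end{equation}
From $\lambda_jr_j=1+zr_j$ we get $\partial_j(\lambda_jr_j)=-zr_j^2$ and $(\lambda_jr_j-\lambda_lr_l)/(\lambda_j-\lambda_l)=-zr_jr_l$. Therefore
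\begin{align*}
\frac1f\sum_j\partial_j(\lambda_jr_jf)&=-z\sum_jr_j^2-\beta z\sum_{j<l}r_jr_l+(b-1)\sum_jr_j-a\sum_j\lambda_jr_j\\
&=\Big(\frac\beta2-1\Big)z\sum_jr_j^2-\frac{\beta m^2}{2}zs^2+(b-1)ms-am(1+zs)\\
&=\Big(\frac\beta2-1\Big)\sum_j\lambda_jr_j^2-amP(s).
\end{align*}
The last step uses $\beta m/2=ad$, $b=a(1-d)+\beta/2$ and $r_j+zr_j^2=\lambda_jr_j^2$. Substituting in \eqref{eq: divergence} gives \eqref{eq: loop}.
\end{proof}

\section{Convergence of the Stieltjes transform}\label{sec: moments}
We now estimate the rescaled difference
\[Y=Y(z)=m\,\Im z\cdot\big(s(z)-s_{MP}(z)\big).\]

\begin{proposition}\label{prop: moments}
Let $q\ge1$ be an integer, and put $A=(1-2/\beta)^2+8q/\beta$. For every $m\ge 1$ and every $z$ with $\eta=\Im z>0$,
\[\mathbb{E}|Y(z)|^{2q}\le A^q\,\frac{|z|}{\eta^2}.\]
\end{proposition}

\begin{proof}
Since $\Im\frac{z}{x-z}=\frac{\eta x}{|x-z|^2}$ for real $x$, the two quantities
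\[T=\frac d\eta\,\Im(zs)=\frac dm\sum_j\lambda_j|r_j|^2,\qquad T_{MP}=\frac d\eta\,\Im(zs_{MP})=d\int\frac{x\rho_{MP}(x)}{|x-z|^2}\,\mathrm{d}x\]
are nonnegative. Moreover $T\le|z|/\eta^2$, because $|s|\le1/\eta$. By \eqref{eq: quadratic},
\[P(s)=(s-s_{MP})D,\qquad D=z+d-1+dz(s+s_{MP}),\qquad \Im D=\eta\,(1+T_{MP}+T).\]

Apply Lemma \ref{lem: loop} to $G=Y^{q-1}\overline{Y}^{\,q}$, which is a polynomial in the bounded functions $r_j$, $\overline{r}_j$. The left side of \eqref{eq: loop} is $(a/\eta)\,\mathbb{E}[D|Y|^{2q}]$, and its imaginary part is
\[a\,\mathbb{E}\big[(1+T_{MP}+T)|Y|^{2q}\big].\]
For the right side, note that $|\partial_jY|=\eta|r_j|^2\le|r_j|$, so $|\partial_jG|\le2q|Y|^{2q-2}|r_j|$. Both sums in \eqref{eq: loop} are thus controlled by $\sum_j\lambda_j|r_j|^2=2aT/\beta$. Dividing by $a$, we obtain
\begin{align*}
\mathbb{E}\big[(1+T_{MP}+T)|Y|^{2q}\big]&\le\mathbb{E}\Big[T|Y|^{2q-2}\Big(\Big|1-\frac2\beta\Big|\,|Y|+\frac{4q}\beta\Big)\Big]\\
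&\le\frac12\,\mathbb{E}\big[T|Y|^{2q-2}(A+|Y|^2)\big].
\end{align*}
Now subtract $\mathbb{E}[T|Y|^{2q}]$ from both sides:
\begin{equation}\label{eq: key}
(1+T_{MP})\,\mathbb{E}|Y|^{2q}\le\frac12\,\mathbb{E}\big[T|Y|^{2q-2}(A-|Y|^2)\big]\le A^q\,\mathbb{E}\big[T\,\mathbf{1}_{\{|Y|^2\le A\}}\big].
\end{equation}
Since $T_{MP}\ge0$ and $T\le|z|/\eta^2$, the proposition follows.
\end{proof}

\section{Counting argument}\label{sec: counting}
To pass from Stieltjes transforms to numbers of eigenvalues, we use one deterministic inequality.

\begin{lemma}[after \AA. Pleijel \cite{pleijel}]\label{lem: pleijel}
Let $\mu$ be a probability measure on $\mathbb{R}$, and let $s_\mu(z)=\int(\lambda-z)^{-1}\mu(\mathrm{d}\lambda)$. For $x\in\mathbb{R}$ and $\eta>0$,
\begin{equation}\label{eq: pleijel}
\left|\mu\big((x,\infty)\big)-\frac12-\frac1\pi\int_\eta^\infty\Re s_\mu(x+iy)\,\mathrm{d}y\right|\le\eta\,|s_\mu(x+i\eta)|.
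\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Set $\eta=m^{-3}$ and
\[\Delta(x)=N_{(x,\infty)}-m\int_x^\infty\rho_{MP}(u)\,\mathrm{d}u.\]
The density $\rho_{MP}(u)$ is supported in $[0,4]$ and bounded by $1/(\pi d\sqrt u)$, so it belongs to $L^{3/2}$. By H\"older's inequality, $|s_{MP}(x+i\eta)|\le C_d\,\eta^{-2/3}=C_d/(m\eta)$. Applying Lemma \ref{lem: pleijel} to the empirical measure and to the MP law, and subtracting, we find
\[|\Delta(x)|\le\int_\eta^\infty|Y(x+iy)|\,\frac{\mathrm{d}y}{y}+|Y(x+i\eta)|+2C_d.\]
Write $\|\cdot\|_{2q}$ for the norm in $L^{2q}(\mathbb{P})$. For $0\le x\le4$, Proposition \ref{prop: moments} gives
\[\|Y(x+iy)\|_{2q}\le\sqrt A\,\Big(\frac{4+y}{y^2}\Big)^{1/(2q)}\le\sqrt A\,\big(2y^{-1/q}+y^{-1/(2q)}\big).\]
Hence, by Minkowski's inequality,
\[\|\Delta(x)\|_{2q}\le(4q+3)\sqrt A\,\eta^{-1/q}+2C_d\le C_{\beta,d,q}\,m^{3/q}.\]
This bound extends to all real $x$, because $\Delta(x)=0$ for $x<0$ and $0\le\Delta(x)\le\Delta(4)$ for $x>4$.

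If $I$ has endpoints $u\le v$, then $N_I-m\int_I\rho_{MP}=\Delta(u)-\Delta(v)$ almost surely. By Markov's inequality,
\[\mathbb{P}\big(|\Delta(u)-\Delta(v)|\ge\delta m^\epsilon\big)\le(2C_{\beta,d,q}/\delta)^{2q}\,m^{6-2q\epsilon}.\]
Any integer $q\ge(k+6)/(2\epsilon)$ gives the theorem.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem: pleijel}]
With $t=(\lambda-x)/\eta$, we have
\[\int_\eta^\infty\Re\frac{1}{\lambda-x-iy}\,\mathrm{d}y=\arctan t,\qquad\frac{\eta}{\lambda-x-i\eta}=\frac{t+i}{1+t^2}.\]
The integrand has constant sign in $y$ and $\arctan$ is bounded, so Fubini's theorem applies. It shows that the left side of \eqref{eq: pleijel} equals $\frac1\pi|\int\phi(t)\,\mu(\mathrm{d}\lambda)|$, where
\[\phi(t)=\pi\mathbf{1}_{\{t>0\}}-\frac\pi2-\arctan t.\]
Write $|t|=\cot\theta$ with $0<\theta\le\pi/2$. Since $\sin\theta\ge\theta\cos\theta$,
\[\Big|\phi(t)-\frac t{1+t^2}\Big|=\theta-\sin\theta\cos\theta\le\theta\sin^2\theta\le\frac\pi2\cdot\frac1{1+t^2}.\]
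Integrating against $\mu$, we bound the left side of \eqref{eq: pleijel} by
\[\frac\eta\pi\,|\Re s_\mu(x+i\eta)|+\frac\eta2\,\Im s_\mu(x+i\eta)\le\eta\,|s_\mu(x+i\eta)|.\qedhere\]
\end{proof}

\section{Some variants}\label{sec: variants}
Sosoe and Wong also show that $s-s_{MP}$ is uniformly small on a region above the bulk \cite[Theorem 2]{sw}. This too follows from Proposition \ref{prop: moments}, and again the edges need not be excluded.

\begin{corollary}
Let $\delta,\epsilon,k>0$ and $\Omega=\{z:\Im z\ge m^{-1+\epsilon},\ |z|\le4\}$. There is a constant $C=C(\beta,\delta,\epsilon,k)$ such that
\[\mathbb{P}\big(|s(z)-s_{MP}(z)|\ge\delta\ \text{for some } z\in\Omega\big)\le Cm^{-k}.\]
\end{corollary}

\begin{proof}
We may assume $m\ge4/\delta$. The function $s-s_{MP}$ is $2m^2$-Lipschitz on $\Omega$, and $\Omega$ contains an $m^{-3}$-net of $O(m^6)$ points. On the event in question, $|s-s_{MP}|\ge\delta/2$ at some point of the net. For a given point, Proposition \ref{prop: moments} bounds the probability of this by $4m^2A^q(\delta m^\epsilon/2)^{-2q}$. Sum over the net and take $q\ge(k+8)/(2\epsilon)$.
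\end{proof}

In the bulk, the factor $|z|/\eta^2$ can be removed by keeping the term $T_{MP}$ in \eqref{eq: key}. Let $\kappa>0$, $\lambda_-+\kappa\le\Re z\le\lambda_+-\kappa$ and $1/m\le\eta\le1$, so that $|z|\le5$. Restricting the integral defining $T_{MP}$ to $|x-\Re z|\le\kappa\eta/2$ shows that $T_{MP}\ge c/\eta$, with $c=c(d,\kappa)>0$. On the event $|Y|^2\le A$ we have $|s-s_{MP}|\le\sqrt A$, and so
\[T\le T_{MP}+5\sqrt A/\eta\le(1+5\sqrt A/c)\,T_{MP}.\]
Thus \eqref{eq: key} gives $\mathbb{E}|Y|^{2q}\le A^q(1+5\sqrt A/c)$, whence
\[\mathbb{E}|s(z)-s_{MP}(z)|^{2q}\le\frac{(C_{\beta,d,\kappa}\,q)^q}{(m\eta)^{2q}}.\]
In this region, this is the Laguerre counterpart of the sub-Gaussian bound in \cite[Remark 1.3]{bmp}.

Finally, the computation carries over to the Gaussian $\beta$-ensemble, whose density $f$ on $\mathbb{R}^m$ is proportional to $\prod_{j<l}|\lambda_j-\lambda_l|^\beta\prod_je^{-\beta m\lambda_j^2/4}$. Using $r_j$ in place of $\lambda_jr_j$ in \eqref{eq: divergence}, we get
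\[\frac{\beta m^2}{2}\,\mathbb{E}\big[(s^2+zs+1)G\big]=\mathbb{E}\Big[\Big(\frac\beta2-1\Big)G\sum_jr_j^2+\sum_jr_j\,\partial_jG\Big].\]
The Stieltjes transform $s_{sc}$ of the semicircle law is a root of $w^2+zw+1$. We may therefore repeat the proof of Proposition \ref{prop: moments} with $D=z+s+s_{sc}$ and $T=\Im s/\eta=\frac1m\sum_j|r_j|^2\le\eta^{-2}$. The result is
\[\mathbb{E}\big|m\eta\,(s(z)-s_{sc}(z))\big|^{2q}\le A^q\eta^{-2}\]
for all $z$ with $\eta=\Im z>0$, with the same constant $A$.

\end{document}
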